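\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\medskip\noindent {\bf Proof}\ }{\hfill$\bullet$\par\bigskip}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\seq}{\subseteq}
\newcommand{\ol}{\overline}
\newcommand{\QBF}{\ol{{\mathcal B}_2}^{DNF}}
\newcommand{\Span}[1]{\langle #1 \rangle}
\renewcommand{\vec}[1]{\mathbf{#1}}

\title{A Short Hardness Proof for the Containment Problem \\
for One-Dimensional Linear Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Simon proved that containment of $1$-dimensional linear sets, with numbers
written in binary, is $\log$-complete in $\Pi_2^p$. His proof is a chain of
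three reductions. A second route, through the Frobenius problem, rests on the
hardness of quantified $3$-dimensional matching. We give a direct logspace
reduction from quantified Boolean formulas. It consists of three families of
linear equations and one explicit weighted sum of them, and its correctness
needs nothing beyond the uniqueness of base-$B$ expansions. The same equations
give the known hardness result for variable dimension and unary encoding.
\end{abstract}

\section{Introduction}

A $1$-dimensional linear set has the form $c+\Span{P}$, where $c$ is a
non-negative integer and $\Span{P}$ is the additive monoid generated by a
finite set $P$ of non-negative integers. In the containment problem we are
given two such sets and have to decide whether $c+\Span{P} \seq c'+\Span{Q}$.

For semilinear sets, containment was shown to be $\log$-complete in $\Pi_2^p$
by Huynh~\cite{H1982}. Chistikov, Haase and Halfon~\cite{CHH2018} obtained
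hardness for linear sets of variable dimension, and Simon~\cite{S2018} brought
the dimension down to $1$. Simon passes from quantified Boolean formulas to a
class of integer expressions, from there to a promise problem for
multi-dimensional linear sets, and finally to dimension $1$ by iterating an
aggregation theorem of Glover and Woolsey~\cite{GW1972}.

Another proof comes from the Frobenius problem. Matsubara~\cite{M2016} showed
that the special case $c+\Span{\{1\}} \seq \Span{Q}$ is already complete in
$\Pi_2^p$ under polynomial-time many-one reductions. Rothvoss~\cite{R2026} has
recently given a concise account of this result, and that account is the
shortest earlier route to hardness in dimension $1$ of which we are aware. It
starts from McLoughlin's theorem~\cite{M1984} on the completeness of quantified
$3$-dimensional matching. Since every large integer has to be representable,
each triple gives rise to a whole family of periods, one for each choice of
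three or four digits. Carries are then excluded by a counting argument
tailored to perfect matchings.

This paper contains short proofs of both main results of~\cite{S2018}:
\begin{enumerate}
\item
With numbers in binary, containment of $1$-dimensional linear sets is
$\log$-complete in $\Pi_2^p$.
\item
With numbers in unary, it can be decided in polynomial time.
\end{enumerate}
The contribution is the hardness proof. The only theorem that it quotes is the
completeness of $\forall\exists$-formulas. It needs no intermediate complete
problem, no promise and no number theory. The set $Q$ has one period for each
literal, one for each monomial and one for each universal variable. We do make
use of the freedom to choose $P$, so we do not reprove the stronger statement
about the Frobenius problem.

The idea is to let the \emph{parity} of the coefficient of a period $p \in P$
be the truth value of a universal variable, and to put $2p$ into $Q$. Then
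every coefficient vector encodes an assignment. No malformed coefficient
vectors remain, and so the control sections and the promise that deal with
them in~\cite{S2018} are not needed.

The other ingredients are known. Equations (\ref{eq:var}) and (\ref{eq:mon})
below are the usual translation of satisfiability into integer programming,
which goes back to Karp~\cite{K1972}. The plan of mapping a multi-dimensional
instance linearly into $\nats_0$, faithfully only at finitely many relevant
points, is taken from~\cite{S2018}, as is the use of extra periods that absorb
large coefficients. Lemma~\ref{lem:digits} is an elementary form of
aggregation~\cite{GW1972,K1983}. Its leading digit, which limits the number of
summands, is familiar from the integer knapsack
problem~\cite[Section~15.7]{PS1982} and is also used in~\cite{M2016,R2026}.

Section~\ref{sec:facts} fixes the notation. Section~\ref{sec:main} states the
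results and contains the entire hardness proof. The upper bounds are proved in
Section~\ref{sec:upper}. Section~\ref{sec:open} answers a question from the
arXiv version of~\cite{S2018} and asks another one.

\section{Definitions, Notations and Facts} \label{sec:facts}

A problem is \emph{$\log$-hard in $\Pi_2^p$} if every language in $\Pi_2^p$
has a logspace many-one reduction to it. It is \emph{$\log$-complete} if, in
addition, it belongs to $\Pi_2^p$. For $\vec{v}\in\nats_0^d$, we write
$|\vec{v}| = v_1+\ldots+v_d$.

\subsection{Quantified Boolean Formulas}

Let $f = M_1 \vee\ldots\vee M_m$, with $m \ge 1$, be a Boolean formula in
disjunctive normal form. We regard each monomial $M_j$ as a non-empty set of
literals. The set $X$ of variables occurring in $f$ is partitioned into
\emph{universal} variables $X_1$ and \emph{existential} variables $X_2$. The
language $\QBF$ consists of those $f$ for which every assignment of $X_1$
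extends to an assignment of $X$ with $f=0$.

\begin{theorem}[\cite{S1976,W1976}] \label{th:qbf}
$\QBF$ is $\log$-complete in $\Pi_2^p$.
\end{theorem}

\subsection{Linear Sets and their Containment Problem}

\begin{definition}
For a finite set $P \subset \nats_0^d$, let $\Span{P}$ be the set of all
linear combinations of elements of $P$ with coefficients in $\nats_0$. For
$\vec{c}\in\nats_0^d$, the set $\vec{c}+\Span{P}$ is the $d$-dimensional
\emph{linear set} with \emph{constant} $\vec{c}$ and \emph{periods} $P$.
\end{definition}

An instance of the \emph{containment problem} lists $\vec{c},P,\vec{c'},Q$ and
asks whether $\vec{c}+\Span{P} \seq \vec{c'}+\Span{Q}$. Numbers are written in
binary unless we say otherwise.

\section{Main Results} \label{sec:main}

Fix a formula $f$ as above. For a parameter vector
$\vec{k}\in\nats_0^{X_1}$, consider the following system. Its unknowns range
over $\nats_0$. There is an unknown $y_\ell$ for each literal $\ell$ over $X$,
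an unknown $s_j$ for each monomial, and an unknown $z_x$ for each $x \in X_1$.
\begin{align}
y_x + y_{\ol{x}} &= 1 && (x \in X) \label{eq:var} \\
s_j + \sum_{\ell \in M_j} y_\ell &= |M_j|-1 && (j=1,\ldots,m) \label{eq:mon} \\
y_x + 2z_x &= k_x && (x \in X_1) \label{eq:par}
\end{align}
We abbreviate the system as $A\vec{w} = \vec{b}(\vec{k})$, where $\vec{w}$
collects the unknowns, and denote the number of its equations by $d$. The
matrix $A$ does not depend on $\vec{k}$, all entries of $A$ and
$\vec{b}(\vec{k})$ lie in $\nats_0$, and
\[
\vec{b}(\vec{k}) = \vec{b}(\vec{0}) + \sum_{x \in X_1} k_x\vec{e}_x \enspace ,
\]
where $\vec{e}_x$ is the unit vector belonging to equation~(\ref{eq:par})
for $x$.

\begin{lemma} \label{lem:system}
The system $A\vec{w} = \vec{b}(\vec{k})$ is solvable over $\nats_0$ iff the
assignment $x \mapsto (k_x \bmod 2)$ of $X_1$ extends to an assignment of $X$
with $f=0$.
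\end{lemma}

\begin{proof}
The solutions of~(\ref{eq:var}) are the assignments of $X$, with $y_\ell$
being the truth value of $\ell$. Given such a solution, (\ref{eq:mon}) can be
solved for $s_j$ iff some literal of $M_j$ is false, and (\ref{eq:par}) can be
solved for $z_x$ iff $y_x = k_x \bmod 2$.
\end{proof}

To reach dimension $1$, we use, for an integer $B \ge 2$, the linear map
\[
\varphi: \nats_0^d \to \nats_0 \enspace , \qquad
\varphi(\vec{v}) = |\vec{v}| \cdot B^d + \sum_{i=1}^{d} v_i B^{i-1} \enspace .
\]
If $|\vec{v}|<B$, then the base-$B$ digits of $\varphi(\vec{v})$ are
$|\vec{v}|,v_d,\ldots,v_1$. In the next lemma, only one of the two vectors is
assumed to be small.

\begin{lemma} \label{lem:digits}
Let $\vec{u},\vec{v}\in\nats_0^d$ and $|\vec{v}|<B$. If
$\varphi(\vec{u})=\varphi(\vec{v})$, then $\vec{u}=\vec{v}$.
\end{lemma}

\begin{proof}
We have
$|\vec{u}| \cdot B^d \le \varphi(\vec{u}) = \varphi(\vec{v}) < B^{d+1}$, so
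$|\vec{u}|<B$ as well. Hence $\vec{u}$ and $\vec{v}$ both list the $d$ lowest
base-$B$ digits of the same number.
\end{proof}

\begin{theorem}[Simon~\cite{S2018}] \label{th:hardness}
Containment of $1$-dimensional linear sets is $\log$-hard in~$\Pi_2^p$.
\end{theorem}

\begin{proof}
We reduce from $\QBF$. Let $\lambda = |M_1|+\ldots+|M_m|$, and let $B$ be the
least power of $2$ that exceeds $3\lambda$. Since $|X|\le\lambda$ and
$1 \le m \le \lambda$, we have
\begin{equation} \label{eq:small}
|\vec{b}(\vec{k})| < B \ \mbox{ for all } \vec{k}\in\{0,1\}^{X_1} ,
\qquad
|\vec{a}| \le m+2 < B \ \mbox{ for all columns $\vec{a}$ of $A$} .
\end{equation}
The reduction outputs the instance ``$c+\Span{P} \seq \Span{Q}$?'' with
\[
c = \varphi(\vec{b}(\vec{0})) , \qquad
P = \{\varphi(\vec{e}_x) : x \in X_1\} , \qquad
Q = \{\varphi(\vec{a}) : \mbox{$\vec{a}$ is a column of $A$}\} .
\]
Because $\varphi$ is linear,
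\[
c+\Span{P} = \{\varphi(\vec{b}(\vec{k})) : \vec{k}\in\nats_0^{X_1}\}
\quad\mbox{and}\quad
\Span{Q} = \{\varphi(A\vec{w}) : \mbox{$\vec{w}$ has entries in $\nats_0$}\} .
\]

Suppose that $f \in \QBF$. By Lemma~\ref{lem:system}, every
$\vec{b}(\vec{k})$ with $\vec{k}\in\nats_0^{X_1}$ is of the form $A\vec{w}$.
Applying $\varphi$ gives $c+\Span{P} \seq \Span{Q}$.

Conversely, suppose that $c+\Span{P} \seq \Span{Q}$, and let
$\vec{k}\in\{0,1\}^{X_1}$ be any assignment of $X_1$. Then
$\varphi(A\vec{w}) = \varphi(\vec{b}(\vec{k}))$ for some $\vec{w}$ over
$\nats_0$. By~(\ref{eq:small}) and Lemma~\ref{lem:digits}, we get
$A\vec{w} = \vec{b}(\vec{k})$. By Lemma~\ref{lem:system}, $\vec{k}$ extends to
an assignment with $f=0$. Thus $f \in \QBF$.

Finally, by~(\ref{eq:small}), each output number is $\varphi(\vec{v})$ for a
vector with $|\vec{v}|<B$. Its binary expansion is therefore the concatenation
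of $|\vec{v}|,v_d,\ldots,v_1$, written in blocks of
$\log_2 B = O(\log\lambda)$ bits. Each block is found by scanning $f$ with a
constant number of counters, so the reduction runs in logarithmic space.
\end{proof}

\begin{example}
Let $f = (x \wedge t) \vee (\ol{x} \wedge \ol{t})$ with $X_1=\{x\}$ and
$X_2=\{t\}$. For readability we take $B=10$, which also
satisfies~(\ref{eq:small}). After the leading digit come the digits for the
two equations~(\ref{eq:var}), the two equations~(\ref{eq:mon}) and
equation~(\ref{eq:par}). Then $c=411110$, the only period in $P$ is
$p=100001$, and
\[
Q = \{\underbrace{310101}_{y_x},\ \underbrace{210010}_{y_{\ol{x}}},\
\underbrace{201100}_{y_t},\ \underbrace{201010}_{y_{\ol{t}}},\
\underbrace{100100}_{s_1},\ \underbrace{100010}_{s_2},\
\underbrace{200002}_{z_x}\} \enspace .
\]
Containment holds because $c = 210010+201100$, $c+p = 310101+201010$ and
$2p \in Q$. The two sums encode the answers $t=1$ to $x=0$ and $t=0$ to $x=1$.
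\end{example}

\begin{remark}
By Lemma~\ref{lem:system} alone, $f\in\QBF$ iff
$\vec{b}(\vec{0})+\Span{\{\vec{e}_x : x \in X_1\}}$ is contained in the monoid
generated by the columns of $A$. No entry of these vectors exceeds
$\max\{2,\lambda\}$. This reproves the hardness result of~\cite{CHH2018} for
variable dimension and unary encoding.
\end{remark}

The following known upper bounds complete the classification. We include a
proof in order to keep the paper self-contained.

\begin{theorem}[\cite{H1982,S2018}] \label{th:upper}
Containment of $1$-dimensional linear sets belongs to $\Pi_2^p$. If numbers
are written in unary, it can be decided in polynomial time.
\end{theorem}

\section{Proof of Theorem~\ref{th:upper}} \label{sec:upper}

Let $N$ be the maximum of $1$ and all numbers in the instance $c,P,c',Q$. A
\emph{counterexample} is an element of $c+\Span{P}$ outside $c'+\Span{Q}$.
Both bounds follow from a standard pigeonhole argument.

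\begin{description}
\item[Claim:]
If there is a counterexample, then there is one that is at most $N^2+N$.
\item[Proof of the Claim:]
Choose a counterexample $c+p_1+\ldots+p_r$, with $p_i \in P$ not necessarily
distinct, for which $r$ is minimal. It suffices to show that $r \le N$. If $Q$
has no positive element, then $c'+\Span{Q}$ is a single point, and $r \le 1$.
Otherwise let $q \in Q$ be positive and assume that $r \ge q$. Two of the
$r+1$ sums $p_1+\ldots+p_i$, $0 \le i \le r$, agree modulo $q$. So some
non-empty block of consecutive summands adds up to a multiple of $q$. Deleting
this block leaves a counterexample, because $c'+\Span{Q}$ is closed under
adding $q$. This contradicts the minimality of $r$. Hence $r < q \le N$.
\end{description}

Thus containment holds iff every number $a \le N^2+N$ that has a
representation in $c+\Span{P}$ also has one in $c'+\Span{Q}$. In both
representations, coefficients up to $N^2+N$ suffice. This is a
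$\forall\exists$-condition on strings of polynomial length with a
polynomial-time test, so the problem is in $\Pi_2^p$~\cite{W1976}.

For unary input, $N^2+N$ is polynomial in the input length. A number $a$
belongs to $c+\Span{P}$ iff $a=c$ or $a-p \in c+\Span{P}$ for some positive
$p \in P$, and likewise for $c'+\Span{Q}$. We can therefore tabulate both sets
up to $N^2+N$ and compare the tables in polynomial time.
\hfill$\bullet$

\section{Open Problems} \label{sec:open}

The arXiv version of~\cite{S2018} asks whether the complexity changes when
all coefficients must be positive. It does not. Write $\Span{P}_+$ for the set
of combinations with positive coefficients and $\sigma_P$ for the sum of the
elements of $P$. Then $\Span{P}_+ = \sigma_P+\Span{P}$, which reduces the
positive variant to the ordinary problem. In the other direction, translating
both sets by $\sigma_P+\sigma_Q$ shows that
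\[
c+\Span{P} \seq c'+\Span{Q}
\quad\Longleftrightarrow\quad
(c+\sigma_Q)+\Span{P}_+ \seq (c'+\sigma_P)+\Span{Q}_+ \enspace .
\]
Both reductions work in any dimension, and they run in logarithmic space
because iterated addition does.

In our instances, $|Q|$ grows with the formula. If $|Q|$ is bounded by a
constant, then membership in $c'+\Span{Q}$ is an integer program with a fixed
number of variables and can be decided in polynomial time~\cite{L1983}. By the
claim in Section~\ref{sec:upper}, the $1$-dimensional containment problem is
then in coNP. We do not know whether it is coNP-hard for some fixed $|Q|$.

\end{document}
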